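\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mm}{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Koszul homology and products of ideals of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $I_1,\dots,I_d$ be non-zero graded ideals in a polynomial ring $R$ over
a field. The Castelnuovo-Mumford regularity of $J=I_1\cdots I_d$ can exceed
the sum of the regularities of the factors, even for two factors with linear
resolutions, see Sturmfels \cite{St}. Conca and Herzog
\cite[Theorem 3.1]{CH} discovered that this never happens if each $I_j$ is
generated by linear forms: in that case $\reg(J)=d$. In this note we derive
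their theorem from a commutator identity on the Koszul complex.

The proof in \cite{CH} passes to an infinite field and finds a primary
decomposition of $J$ by a double induction on $d$ and $\dim R$. This bounds
the saturation degree of $J$. A further induction then applies the formula
$\reg(J)=\max\{\reg(J+(x)),\sat(J)\}$ for a general linear form $x$. Derksen
and Sidman adapted the method to intersections \cite{DS1} and distilled it
into their approximation theorem \cite[Theorem 3.5]{DS2}, later extended by
Conca, Nguyen and Vu \cite{CNV}. These arguments also cut by general linear
forms and control $H^0_\mm$ at every step. A different proof, which yields
linear quotients and the minimal resolution as well, is due to Conca and
Tsakiris \cite{CT}. It chooses general bases of the factors and proves a
stronger statement for a family of ideals indexed by poset ideals.

The proof below works directly over any field. It needs no general linear
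forms, hyperplane sections, saturation, local cohomology or primary
decomposition. We only use that the Koszul complex computes $\Tor$, together
with one long exact sequence.

The closest earlier work is \cite{DS2}, from which we take the idea of
comparing a module with quotients by submodules killed by linear forms.
Working with the products of $d-1$ factors, and reducing to the case in which
the factors generate the maximal ideal, both go back to \cite{CH}. The action
of contractions on Koszul homology is standard, see Green \cite{G} and
\cite[Chapter 7]{E}, and the commutator identity is a familiar computation in
the Clifford algebra. What is new, as far as we know, is that this identity
can replace the whole argument by hyperplane sections.

Section 1 fixes the notation, and Section 2 contains the proof. In Section 3
we observe that the primary decomposition of \cite{CH} now comes out as a
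corollary, and that the argument also covers intersections.

\section{Generalities on the Koszul complex}

Let $K$ be a field, $R=K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. Let
$\Lambda$ be the exterior algebra over $K$ on $e_1,\dots,e_n$. We write
$\varepsilon_k$ for left multiplication by $e_k$, and $\iota_k$ for the
contraction, that is, the antiderivation of $\Lambda$ with
$\iota_k(e_l)=\delta_{kl}$. These operators satisfy
\begin{equation}\label{clifford}
\iota_k\iota_l+\iota_l\iota_k=0,\qquad
\iota_l\varepsilon_k+\varepsilon_k\iota_l=\delta_{kl}.
\end{equation}

The Koszul complex of a finitely generated graded $R$-module $M$ is
$\Lambda\otimes_K M$ with differential $\partial=\sum_l\iota_l\otimes x_l$.
Its homology is $\Tor^R(M,K)$, see \cite[Section 1.6]{BH}. We grade it by the
degree of the coefficients, and denote by $H^r(M)$ the homology in the middle
of
\[
\Lambda\otimes M_{r-1}\xrightarrow{\ \partial\ }\Lambda\otimes M_r
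\xrightarrow{\ \partial\ }\Lambda\otimes M_{r+1}.
\]
Thus $H^r(M)=\bigoplus_i\Tor_i^R(M,K)_{i+r}$ is the $r$th row of the Betti
table, and
\[
\reg(M)=\sup\{r : H^r(M)\neq 0\}.
\]
For a graded submodule $U\subseteq M$ the long exact homology sequence reads
\begin{equation}\label{long}
\cdots\to H^{r-1}(M/U)\to H^r(U)\to H^r(M)\to H^r(M/U)\to\cdots.
\end{equation}

From (\ref{clifford}) we get $\partial\iota_k+\iota_k\partial=0$ and
$\partial\varepsilon_k+\varepsilon_k\partial=x_k$. An operator which
anticommutes with $\partial$ preserves cycles and boundaries. Hence:
\begin{itemize}
\item[(a)] each $\iota_k$ acts on $H^r(M)$, and this action commutes with the
maps induced by homomorphisms of graded modules;
\item[(b)] if $x_kM=0$, then $\varepsilon_k$ acts on $H^r(M)$ too.
\end{itemize}

\section{Regularity of products of linear ideals}

Here is the result to be proved.

\begin{theorem}[Conca--Herzog]\label{main}
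If $I_1,\dots,I_d$ are non-zero ideals generated by linear forms in a
polynomial ring $R$ over a field, then $\reg(I_1\cdots I_d)=d$. In other
words, $I_1\cdots I_d$ has a linear resolution.
\end{theorem}

We deduce it from a criterion for the vanishing of one row of a Betti table.

\begin{lemma}\label{row}
Let $M$ be a finitely generated graded $R$-module and $r$ an integer with
$M_r\subseteq\mm M$. Assume that for each $k=1,\dots,n$ there is a graded
submodule $U_k\subseteq M$ such that
\[
x_kU_k=0\qquad\text{and}\qquad H^{r-1}(M/U_k)=H^r(M/U_k)=0.
\]
Then $H^r(M)=0$.
\end{lemma}

\begin{proof}
Set $D_k=\iota_1\cdots\iota_k$ and $D_0=\mathrm{id}$. We show by descending
induction on $k$ that $D_k$ is zero on $H^r(M)$. The case $k=0$ is the
assertion.

The operator $D_n$ maps $\Lambda\otimes M_r$ into $1\otimes M_r$. This space
consists of boundaries, since $M_r\subseteq\mm M$ and
$1\otimes x_lm=\partial(e_l\otimes m)$. So $D_n$ is zero on $H^r(M)$.

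Now let $k\geq 1$ and suppose that $D_k$ is zero on $H^r(M)$. By (\ref{long})
and (a), the map $H^r(U_k)\to H^r(M)$ is an isomorphism which commutes with
all contractions. Hence $D_k$ is zero on $H^r(U_k)$. By (b) the operator
$\varepsilon_k$ acts on $H^r(U_k)$, and (\ref{clifford}) gives
\[
D_{k-1}=D_{k-1}(\iota_k\varepsilon_k+\varepsilon_k\iota_k)
=D_k\varepsilon_k+(-1)^{k-1}\varepsilon_kD_k .
\]
Therefore $D_{k-1}$ is zero on $H^r(U_k)$, and so on $H^r(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $J=I_1\cdots I_d$ and $J_j=\prod_{l\neq j}I_l$. We prove by induction on
$d$, for all polynomial rings at once, that
\begin{equation}\label{claim}
H^r(R/J)=0\qquad\text{for all } r\geq d.
\end{equation}
For $d=0$ the product is $R$ and there is nothing to show. Let $d\geq 1$.

Adjoining variables does not change graded Betti numbers, so we may replace
$R$ by the subring generated by the linear forms in $I_1,\dots,I_d$. These
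forms then span $R_1$, and we choose the variables $x_1,\dots,x_n$ among
them. Given $k$, pick $j$ with $x_k\in I_j$, and let $U_k=J_j/J\subseteq R/J$.
Then $x_kU_k=0$ because $I_jJ_j=J$. The quotient of $R/J$ by $U_k$ is
$R/J_j$, and by induction $H^{r-1}(R/J_j)=H^r(R/J_j)=0$ for $r\geq d$. As
$R/J$ is generated in degree $0<r$, Lemma \ref{row} yields (\ref{claim}).

Finally, $\Tor_i^R(J,K)\cong\Tor_{i+1}^R(R/J,K)$ for all $i\geq 0$, so
(\ref{claim}) says that $\reg(J)\leq d$. Equality holds since $J$ is non-zero
and generated in degree $d$.
\end{proof}

The vanishing of $H^{r-1}(M/U_k)$ cannot be dropped from Lemma \ref{row}.

\begin{example}
Let $R=K[x]$, $r\geq 1$, $M=R/(x^{r+1})$ and $U=x^rM$. Then
$M_r\subseteq \mm M$, $xU=0$ and $H^r(M/U)=0$. But $H^r(M)$ contains
$\Tor_1^R(M,K)_{r+1}\cong K$.
\end{example}

\section{Primary decomposition and intersections}

We keep the notation of the proof of Theorem \ref{main}, and write
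$I_A=\sum_{j\in A}I_j$ for $A\subseteq\{1,\dots,d\}$. The following
decomposition into primary ideals is \cite[Lemma 3.2]{CH}. There it precedes
the theorem, while here it follows from it.

\begin{corollary}
One has $I_1\cdots I_d=\bigcap_{A\neq\emptyset}I_A^{|A|}$.
\end{corollary}

\begin{proof}
Let $Q$ be the right hand side. Clearly $J\subseteq Q$, with equality for
$d=1$. For $d>1$ induction gives $Q\subseteq J_j$ for all $j$. Adjoining
variables commutes with finite intersections of ideals, so we may again assume
that every $x_k$ lies in some $I_j$. Let $f\in Q$ be non-zero and homogeneous.
Then $\deg f\geq d$ since $Q\subseteq\mm^d$, and $x_kf\in J$ for all $k$.
Hence $e_1\wedge\cdots\wedge e_n\otimes\bar f$ is a cycle of
$\Lambda\otimes R/J$, and by (\ref{claim}) it is a boundary. No non-zero
boundary has exterior degree $n$, so $f\in J$.
\end{proof}

For intersections we recover the main theorem of \cite{DS1}.

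\begin{theorem}[Derksen--Sidman]
If $I_1,\dots,I_d$ are generated by linear forms, then
$\reg(I_1\cap\cdots\cap I_d)\leq d$.
\end{theorem}

\begin{proof}
Put $J=\bigcap_l I_l$ and $J_j=\bigcap_{l\neq j}I_l$, the empty intersection
being $R$. We may assume that no $I_l$ is zero. Since
$I_jJ_j\subseteq J\subseteq J_j$, and adjoining variables commutes with finite
intersections, the proof of (\ref{claim}) applies unchanged.
\end{proof}

In the same way Lemma \ref{row} gives, over any field, the approximation
theorem of degree one \cite[Corollary 3.6]{DS2}: if $M$ is generated in
degrees $\leq s$, and if $x_kU_k=0$ and $\reg(M/U_k)\leq s-1$ for all $k$,
then $\reg(M)\leq s$. It suffices to apply the lemma to every $r>s$.

\begin{thebibliography}{CNV}

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[CH]{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo-Mumford regularity
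of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152;
arXiv:math/0210065.

\bibitem[CNV]{CNV} A.~Conca, H.~D.~Nguyen and T.~Vu, \emph{Products of ideals
of linear forms in quadric hypersurfaces}, arXiv:1706.08066.

\bibitem[CT]{CT} A.~Conca and M.~C.~Tsakiris, \emph{Resolution of ideals
associated to subspace arrangements}, Algebra Number Theory \textbf{16}
(2022), 1121--1140.

\bibitem[DS1]{DS1} H.~Derksen and J.~Sidman, \emph{A sharp bound for the
Castelnuovo-Mumford regularity of subspace arrangements}, Adv. Math.
\textbf{172} (2002), 151--157.

\bibitem[DS2]{DS2} H.~Derksen and J.~Sidman, \emph{Castelnuovo-Mumford
regularity by approximation}, Adv. Math. \textbf{188} (2004), 104--123;
arXiv:math/0211279.

\bibitem[E]{E} D.~Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in
Mathematics 229, Springer, 2005.

\bibitem[G]{G} M.~Green, \emph{The Eisenbud-Koh-Stillman conjecture on linear
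syzygies}, Invent. Math. \textbf{136} (1999), 411--418.

\bibitem[St]{St} B.~Sturmfels, \emph{Four counterexamples in combinatorial
algebraic geometry}, J. Algebra \textbf{230} (2000), 282--294.

\end{thebibliography}
\end{document}
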